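\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\spe}{{\rm sp}}
\newcommand{\Spec}{{\rm Spec}\,}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{conj}[subsection]{Conjecture}

\begin{document}
\title{Properly elliptic surfaces over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multiple fibres of a smooth projective surface of Kodaira dimension one over $\Z$ have multiplicity $2$ or $3$, and that only seven configurations are possible. Consequently the minimal surfaces over $\Z$ of nonnegative Kodaira dimension fall into finitely many deformation types.
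\end{abstract}

\maketitle

By a surface over $\Z$, we mean a smooth projective $\Z$-scheme with geometrically connected fibres of dimension two. Their classification is the first open case of a question of Grothendieck \cite[p. 242]{mazur}. Abrashkin and Fontaine proved that they satisfy $p_g=q=0$. Those of negative Kodaira dimension are treated by Bernasconi, Martin and Patakfalvi \cite{bmp}. Schr\"oer \cite{schroer} disposed of Kodaira dimension zero by excluding Enriques surfaces, and he raised the case of elliptic surfaces over $\PP^1$. Here the condition $p_g=q=0$ still allows any number of multiple fibres, with any multiplicities, and we know of no further restriction in the literature.

In this paper, we reduce this infinite list to seven types (theorem \ref{thm:main}). Only one of these, the Dolgachev surface of type $(2,3)$, is simply connected. This settles the boundedness problem for minimal surfaces over $\Z$ of nonnegative Kodaira dimension (corollary \ref{cor:bounded}). It falls short of a full answer to Schr\"oer's question, since we do not decide whether any of the seven types occurs.

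The argument begins with finite flat group schemes, which force every multiple fibre to be defined over $\Q$ (section \ref{picard}). Its normal bundle is then a rational torsion point of its Jacobian, lying on the identity component of the N\'eron model at every prime. When the order exceeds $3$, there are only four such Jacobians, and they have no other rational points (section \ref{fibres}). This is enough to determine the whole Jacobian fibration, and one finds that it has no room for a second multiple fibre (section \ref{jacobian}). Three ideas are borrowed from \cite{schroer}: the constancy of the N\'eron-Severi group, the use of \'etale covers, and the count of points over $\F_2$.

\section{Surfaces over $\Z$}

Let $X$ be a surface over $\Z$. We write $X_0=X\otimes\bar\Q$ and $X_p=X\otimes\bar\F_p$. Fixing a place of $\bar \Q$ over each prime $p$ gives a specialization map
$$\spe_p:\Pic(X_0)\to\Pic(X_p)$$
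which is invariant under inertia. We will need the following result \cite{abrashkin, fontaine2}.

\begin{thm}[Abrashkin, Fontaine]\label{thm:AF}
If $Y$ is smooth and proper over $\Z$, then $h^{ij}(Y_\C)=0$ for $i\ne j$ and $i+j\le 3$.
\end{thm}

Thus $\chi(\OO)=1$ and $b_1=0$ on every fibre of $X$, and $\Pic(X_0)=H^2(X(\C),\Z)$. By smooth base change, the kernel of $\spe_p$ is a finite $p$-group. The Galois action on $\Pic(X_0)\otimes\Q$ is finite and everywhere unramified, so it is trivial by Minkowski's theorem. It follows that Frobenius acts trivially on $NS(X_p)\otimes\Q$, and that
\begin{equation}\label{eq:count}
\#X(\F_p)=1+b_2p+p^2 .
\end{equation}

The next lemma is a global form of a standard fact (cf. \cite[sect. 9]{katsura}).

\begin{lemma}\label{lemma:minimal}
If $\kappa(X_0)\ge0$, then $X$ can be blown down to a surface over $\Z$ whose canonical class $K$ is nef on every fibre.
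\end{lemma}

\begin{proof}
A multiple of $K$ is effective on every fibre, so any curve of negative $K$-degree is a $(-1)$-curve. Such curves are unobstructed, and therefore lift to $X_0$. If there are any, choose one $\Gamma\subset X_0$ of least degree with respect to a polarization. It is defined over $\Q$, because its numerical class is Galois invariant. Each geometric fibre of its closure has negative $K$-degree, so it contains a $(-1)$-curve. By the choice of $\Gamma$, it is equal to this curve. So the closure can be contracted by the relative form of Castelnuovo's theorem. This lowers $b_2$, and we conclude by induction.
\end{proof}

From now on, we assume that $\kappa(X_0)=1$ and that $K$ is nef on every fibre. Then $K^2=0$ and $b_2=10$. The surface $X_\Q$ has a canonical elliptic fibration over a curve of genus zero. Let $f$ be the class of a fibre on $X_0$, and let $m_1F_1,\ldots,m_rF_r$ be the multiple fibres. The canonical bundle formula reads
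\begin{equation}\label{eq:K}
K=(r-1)f-\sum F_i .
\end{equation}
Since $\kappa=1$, we have $r\ge 2$, and $(m_1,\ldots,m_r)\ne(2,2)$. The torsion subgroup $T\subset\Pic(X_0)$ consists of the classes $\sum a_iF_i-bf$ with $b=\sum a_i/m_i$ \cite{friedman}. In other words,
\begin{equation}\label{eq:T}
T=\ker\Big(\bigoplus_i\Z/m_i\to\Q/\Z\Big),\qquad (a_i)\mapsto\sum a_i/m_i .
\end{equation}
In particular, $T[p]$ is the augmentation submodule of the permutation module over $\F_p$ on the set of fibres with $p\mid m_i$.

Each $X_p$ is also minimal of Kodaira dimension one. So it has a canonical genus one fibration $g_p:X_p\to\PP^1$, which is defined over $\F_p$. Let $f_p$ denote the class of its fibres. The specialization of $F_i$ is a connected effective divisor, orthogonal to $K$ and to itself. By Zariski's lemma, it has the form $e_iD_i$, where $D_i$ is an indecomposable curve of canonical type and some multiple $n_iD_i$ is a fibre of $g_p$. Two of the curves $D_i,D_j$ are either disjoint or equal, and in the second case $m_ie_i=m_je_j$.

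\section{The Picard Scheme}\label{picard}

Let $P=\Pic^\tau_{X/\Z}$. This is proper with finite fibres, so it is a finite group scheme with $P(\bar\Q)=T$. The closure in $P$ of a Galois stable subgroup of $T$ is a finite flat group scheme over $\Z$.

\begin{lemma}\label{lemma:mu}
$P$ does not contain $\mu_\ell$ for any prime $\ell$.
\end{lemma}

\begin{proof}
Let $\pi:X\to\Spec\Z$ be the structure map. An embedding of $\mu_\ell$ in $P$ gives a nowhere zero section of $R^1\pi_*(\Z/\ell)$ \cite[III 4.16]{milne}. Since $H^2(\Spec\Z,\Z/\ell)=0$, this comes from an \'etale cover $Y\to X$ of degree $\ell$. Then $Y$ is a surface over $\Z$ with $\chi(\OO)=\ell$, which contradicts theorem \ref{thm:AF}.
\end{proof}

\begin{prop}\label{prop:etale}
If $p$ is odd, then $P$ is \'etale over $\Z_p$ and $p_g(X_p)=0$.
\end{prop}

\begin{proof}
The second assertion follows from the first, because $H^1(X_p,\OO)$ is the Lie algebra of $P\otimes\bar\F_p$ and $\chi(\OO)=1$. Raynaud \cite[thm 4.1.2]{raynaud2} has shown that $\Pic^\tau$ of a smooth proper scheme over a discrete valuation ring of absolute ramification index less than $p-1$ is flat. So the $p$-primary part $P'$ of $P$ is finite and flat over $\Z$. We have to show that it is \'etale at $p$.

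A finite flat commutative group scheme over $\Z$ of $3$-power order is the sum of a constant and a diagonalizable group \cite[thm 4]{fontaine1}. Together with lemma \ref{lemma:mu}, this takes care of $p=3$.

Suppose that $p\ge5$. Identify the tame characters of inertia at $p$ with the elements of $\Z_{(p)}/\Z$ in the usual way. By \cite[cor. 3.4.4]{raynaud1}, those occurring in $T[p]\otimes\bar\F_p$ are represented by fractions whose digits in base $p$ are $0$ or $1$. These fractions lie in the interval $[0,\frac1{p-1}]$. On the other hand, permutation modules are self dual, so this set of characters is stable under $x\mapsto -x$ by \eqref{eq:T}. Therefore they are all trivial. Finite flat models over $\Z_p$ are unique \cite[thm 3.3.3]{raynaud1}, so the simple subquotients of $P'\otimes \Z_p$ are \'etale. Hence so is $P'\otimes \Z_p$.
\end{proof}

\begin{lemma}\label{lemma:disjoint}
If $p$ is odd, the curves $D_i\subset X_p$ are pairwise disjoint, and $\spe_p(f)=f_p$.
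\end{lemma}

\begin{proof}
We can rewrite \eqref{eq:K} as
$$K=(m_1-1)F_1-F_2+\sum_{i\ge3}(m_i-1)F_i .$$
If $D_1=D_2$, then $e_2=m_1e_1/m_2\le (m_1-1)e_1$. So $\spe_p(K)$ would be effective, contrary to the proposition. This proves the first part.

The disjoint divisors $m_1e_1D_1\sim m_2e_2D_2$ now define a map $X_p\to\PP^1$, which factors through $g_p$. Thus $\spe_p(f)=df_p$ for an integer $d\ge1$, and $e_i/n_i=d/m_i$. By \eqref{eq:K}, the class $\spe_p(K)$ is the sum of an effective divisor and
$$\Big((r-1)d-\sum_i\lceil d/m_i\rceil\Big)f_p .$$
When $d\ge2$, we have $\lceil d/2\rceil+\lceil d/3\rceil\le d$ and $3\lceil d/2\rceil\le2d$. Since either some $m_i\ge3$ or $r\ge3$, the coefficient of $f_p$ would then be nonnegative. Therefore $d=1$.
\end{proof}

\begin{prop}\label{prop:rational}
Each $F_i$ is defined over $\Q$. The maps $\spe_p$ are injective for all $p$, and $\Gal(\bar\Q/\Q)$ acts trivially on $\Pic(X_0)$.
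\end{prop}

\begin{proof}
Suppose that $\Sigma$ is a Galois orbit of multiple fibres with more than one element, and let $m$ be their multiplicity. Let $G$ be the image of the Galois group in the permutations of $\Sigma$. Fibres which are conjugate under inertia have the same specialization. So $G$ is unramified at odd primes by lemma \ref{lemma:disjoint}, and it must be ramified at $2$. Thus some difference $F_i-F_j$, which has order $m$, lies in $\ker(\spe_2)$. It follows that $m$ is a power of $2$.

The field cut out by $T[2]$ is unramified outside $2$. By Fontaine's bound for finite flat group schemes \cite{fontaine1}, its root discriminant is less than $4$. So its degree is at most $4$ by the Odlyzko bounds. It cannot be a cyclic cubic field, and hence it is a $2$-extension. By \eqref{eq:T}, the permutation module $\F_2^\Sigma$ has only trivial composition factors. Therefore $G$ is a $2$-group.

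Since $G$ is generated by the conjugates of its inertia group at $2$, it equals this inertia group. So all members of $\Sigma$ have the same specialization at $2$. Their differences generate a nonzero $G$-stable subgroup of $\ker(\spe_2)$, which must contain a fixed element of order $2$. The closure of the group generated by this element has order $2$, and it is not \'etale. The only such group scheme over $\Z$ is $\mu_2$, and this contradicts lemma \ref{lemma:mu}.

Thus the $F_i$, and with them all elements of $T$, are defined over $\Q$. The last step of the argument now shows that $\ker(\spe_2)=0$. For odd $p$, injectivity follows from proposition \ref{prop:etale}. So the Galois action on $\Pic(X_0)$ is everywhere unramified, and hence trivial.
\end{proof}

\section{Jacobians of Multiple Fibres}\label{fibres}

The curve $F_i$ is of type $I_n$ with $n\ge0$. So $A_i=\Pic^0(F_i)$ is either an elliptic curve or a one dimensional torus over $\Q$. The normal bundle of $F_i$ gives a point $\tau_i\in A_i(\Q)$ of order exactly $m_i$.

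\begin{lemma}\label{lemma:neron}
At every prime, $\tau_i$ lies on the identity component of the N\'eron model of $A_i$.
\end{lemma}

\begin{proof}
Let $\cF$ be the closure of $F_i$ in $X\otimes\Z_p$. Its geometric special fibre is $e_iD_i$, so $\OO_\cF(\cF)$ has degree zero on every component of every geometric fibre. The stack of line bundles on $\cF$ with this property is smooth over $\Z_p$, and it has connected fibres \cite[9.2]{blr}. Applying the N\'eron mapping property to a smooth atlas extends the map from its generic fibre to $A_i$. The image of its special fibre is connected and contains $0$.
\end{proof}

Such points are rare. The following proposition is close to results of Lorenzini \cite{lorenzini} on torsion and Tamagawa numbers. We recall that an elliptic curve over $\Q$ is determined by the invariants $(c_4,c_6)$ of a Weierstrass equation, and that these are unique up to $(w^4c_4,w^6c_6)$ with $w\in\Q^*$.

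\begin{prop}\label{prop:table}
Let $A/\Q$ be an elliptic curve or a one dimensional torus. Suppose that $\tau\in A(\Q)$ has order $m\ge2$, and that it lies on the identity component of the N\'eron model at every prime. Then $m\le5$. If $m\ge4$, then $A$ is an elliptic curve and $\tau$ generates $A(\Q)$. When $A$ is an elliptic curve, $A/\langle\tau\rangle$ has an equation which is minimal at all $p\ge5$, and whose invariants are given by the following table, where $a,b\in\Z$ and $\beta=\pm1$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|}\hline
$m$ & $c_4$ & $c_6$\\ \hline
$2$ & $b^2+192\beta$ & $-b(b^2-576\beta)$\\ \hline
$3$ & $a(a^3+216)$ & $-a^6+540a^3+5832$\\ \hline
$4$ & $33$ & $12015$\\
    & $481$ & $4879$\\ \hline
$5$ & $496$ & $20008$\\ \hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
If $A$ is a torus and $m>3$, then $m$ is $4$ or $6$, and $A$ is the norm one torus of $\Q(i)$ or $\Q(\sqrt{-3})$ respectively. At the ramified prime, $z/\bar z$ lies on the identity component exactly when $z$ has even valuation. Taking $z=1+i$ and $z=\sqrt{-3}$ excludes both cases.

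So let $A$ be an elliptic curve with a global minimal equation. All multiples of $\tau$ have nonsingular reduction everywhere. The odd part of $\langle \tau\rangle$ injects into the group of nonsingular points over $\F_2$, so its order is $1$, $3$ or $5$. Since the hypothesis passes to multiples of $\tau$, it is enough to examine the orders $2,\ldots,6$. We will use the fact that torsion points of order greater than $2$ are integral. The entries of the table come from V\'elu's formulas.

\underline{$m=2$} We claim that $A$ has an equation
\begin{equation}\label{eq:two}
y^2=x(x^2+\alpha x+\beta),\qquad b=4\alpha\in\Z,\quad\beta=\pm1,
\end{equation}
with $\tau=(0,0)$. If $\tau$ is integral, we can take the minimal equation to be $y^2+a_1xy=x^3+a_2x^2+a_4x$, and nonsingularity means that $a_4=\pm1$. Otherwise $4x(\tau)$ is an odd integer, and it is a root of $u^3+b_2u^2+8b_4u+16b_6$. This root is simple modulo $2$, and it is simple modulo odd primes by hypothesis. Translating it to zero proves the claim.

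\underline{$m=3$} Put $\tau$ at the origin of the minimal equation. It has order $3$ modulo every prime, so $a_3$ is a unit. The equation can then be brought to the form
\begin{equation}\label{eq:three}
y^2+axy+y=x^3,\qquad a\in\Z.
\end{equation}

\underline{$m=4$} Apply \eqref{eq:two} to $2\tau$. Then $\beta=x(\tau)^2$, so $\tau=(\epsilon,k)$ with $\epsilon=\pm1$, and the equation is
$$y^2=x\big((x-\epsilon)^2+k^2x\big).$$
Here $2k$ is an integer, which we can take to be positive. It is a power of $2$, since $\tau$ would be singular modulo any odd prime factor. If the reduction at $2$ is additive or supersingular, then the formal group over $\Z_2$ has no $2$-torsion, and there are no nonsingular points of order $4$ over $\F_2$. So the reduction is ordinary or multiplicative, and $v_2(j(A))\le0$. This rules out $k=1,2,4$.

Suppose that $k\ge8$. Substituting $4x+\epsilon$ for $x$ and $8y$ for $y$ gives
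$$y^2=x^3+\frac{\epsilon+k^2}{4}x^2+\frac{\epsilon k^2}{8}x+\frac{k^2}{64}.$$
For $\epsilon=1$, replacing $y$ by $y+x/2$ yields an integral equation which is semistable at $2$. The point $\tau=(0,k/8)$ is singular modulo $2$ unless $k=8$. For $\epsilon=-1$, the same substitution shows that the twist by $-1$ is semistable at $2$, so $A$ is not. We are left with $(k,\epsilon)=(\frac12,1),(8,1)$ and $(\frac12,-1)$. These are the curves 15a8, 15a7 and 17a4 of \cite{cremona}, and each has $A(\Q)=\Z/4$. The quotients are 15a1, 15a1 and 17a1.

\underline{$m=5$} Use the normal form $y^2+(1-u)xy-uy=x^3-ux^2$ with $\tau=(0,0)$. If $v_p(u)>0$, the reduction is multiplicative and $\tau$ reduces to the node. Replacing $\tau$ by $2\tau$ changes $u$ to $-1/u$. Therefore $u=\pm1$, and $A$ is the curve 11a3. It has $A(\Q)=\Z/5$, and the quotient is 11a1 \cite{cremona}.

\underline{$m=6$} A rational point of order $2$ on \eqref{eq:three} satisfies $4x^3+(ax+1)^2=0$. As $a\ne3$, this forces $(a,x)=(-1,-1)$ or $(5,-\frac14)$. These points are singular modulo $2$ and $7$ respectively. So this case does not occur.

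Finally, in each row of the table, no prime $p\ge5$ divides both $c_4$ and $c_6$. This gives minimality.
\end{proof}

\section{The Jacobian Fibration}\label{jacobian}

\subsection{Fibres of multiplicity $4$ and $5$}

The base of the elliptic fibration on $X_\Q$ has rational points $t_1,\ldots,t_r$ under the multiple fibres, so it is $\PP^1_\Q$. Let $J\to\PP^1_\Q$ be the Jacobian fibration. We will use the fact that, over an algebraically closed field of any characteristic, the fibres of a relatively minimal elliptic surface have the same Kodaira types as those of its Jacobian, apart from multiplicity \cite[thm 6.6]{llr}. In particular, $J$ is a geometrically rational elliptic surface.

\begin{lemma}\label{lemma:E8}
If $F_i$ is smooth, the fibre of $J$ over $t_i$ is $A_i/\langle\tau_i\rangle$. If moreover $\tau_i$ generates $A_i(\Q)$, then $J$ has a fibre of type $II^*$.
\end{lemma}

\begin{proof}
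Let $s$ be a local parameter at $t_i$. The normalized pullback of $X_\Q$ to $\Q[[s^{1/m_i}]]$ is smooth. Its closed fibre $\tilde F$ is the cyclic \'etale cover of $F_i$ associated to $\tau_i$. So $J_{t_i}=\Pic^0(\tilde F)$, and pullback is an isogeny $A_i\to J_{t_i}$ with kernel $\langle\tau_i\rangle$.

By Tsen's theorem, any section $\sigma$ of $J\otimes\bar\Q$ comes from a line bundle $L$ on $X_0$ with $L\cdot f=0$. The point $\sigma(t_i)$ is the image of $L|_{F_i}$ under the above isogeny. Proposition \ref{prop:rational} shows that $L|_{F_i}\in A_i(\Q)$. So under the second hypothesis, every section meets the zero section at $t_i$. But the Mordell-Weil group of a rational elliptic surface is generated by the sections which are disjoint from the zero section, and it is trivial only when there is a fibre of type $II^*$ \cite{oguiso}.
\end{proof}

For the rest of this subsection, suppose that $m_1\ge4$. By lemma \ref{lemma:neron} and proposition \ref{prop:table}, the last lemma applies to $F_1$. Put the fibre of type $II^*$ at infinity. Then $J$ has a Weierstrass equation for which $c_4=\gamma$ is constant and $c_6$ has degree one. We use $t=c_6$ as the coordinate on the base. After rescaling, we have
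$$(\gamma,t_1)=(33,12015),\ (481,4879)\ \text{ or }\ (496,20008).$$
The remaining singular fibres lie over $t^2=\gamma^3$. Since $\gamma$ is not a square, $F_2$ is smooth. Let $(c_4,c_6)$ be the invariants of $A_2/\langle\tau_2\rangle$ taken from the table. Then
\begin{equation}\label{eq:w}
c_4=w^4\gamma,\qquad c_6=w^6t_2
\end{equation}
for some $w\in\Q^*$.

\begin{lemma}\label{lemma:units}
The numbers $w$ and $t_1-t_2$ are units at every prime $p\ge7$.
\end{lemma}

\begin{proof}
By lemma \ref{lemma:disjoint}, the closures of $m_1F_1$ and $m_2F_2$ define a morphism $X\otimes\Z_p\to\PP^1_{\Z_p}$ with special fibre $g_p$. The sections determined by $t_1$ and $t_2$ are disjoint. Since $p>3$, the map $g_p$ is generically smooth. So $J$ has good reduction at the generic point of $\PP^1_{\F_p}$. Choose homogeneous coordinates $u,v$ on $\PP^1_{\Z_p}$ with $v=0$ at $t=\infty$. Then for a suitable $\lambda\in\Q_p^*$, the forms
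$$\lambda^4\gamma\,v^4\qquad\text{and}\qquad \lambda^6t\,v^6=v^5(\xi u+\eta v)$$
are integral, and they reduce to the invariants of a Weierstrass model of the Jacobian of $g_p$. This Jacobian has Euler number $12$, so the model is minimal. In particular, $\xi$ is a unit.

The multiplicity $n_i=m_ie_i$ of $D_i$ is not a power of $p$, because $2\le m_i\le5$. So the normal bundle of $D_i$ has order divisible by a prime other than $p$, and $D_i$ is of type $I_n$ with $n\ge0$. Therefore the Weierstrass model is smooth or nodal over the reductions of $t_1$ and $t_2$. This implies that $v$ does not vanish there, and that both pairs $(\lambda^4\gamma,\lambda^6t_i)$ are minimal at $p$. Comparing them with the minimal pairs $(\gamma,t_1)$ and $(c_4,c_6)$ shows that $\lambda$ and $w$ are units. The values of $u/v$ at $t_1$ and $t_2$ are integral and distinct modulo $p$. Since $\xi$ is a unit, so is $t_1-t_2$.
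\end{proof}

\begin{prop}\label{prop:23}
Every $m_i$ is $2$ or $3$.
\end{prop}

\begin{proof}
We continue to assume that $m_1\ge4$, and obtain a contradiction for each value of $m_2$. Let $\gamma_0\in\{33,481,31\}$ be the odd part of $\gamma$. By \eqref{eq:w} and the lemma,
\begin{equation}\label{eq:c4}
c_4=\gamma_0\,(2^j3^k5^l)^4 .
\end{equation}
The exponents are nonnegative, since $c_4$ is an integer.

\underline{$m_2=4,5$} The three values of $\gamma$ are distinct modulo fourth powers. Hence $(c_4,c_6)=(\gamma,t_1)$ and $w=\pm1$. But then $t_2=t_1$.

\underline{$m_2=3$} Here $c_4=a(a+6)N$, where $N=(a-3)^2+27$. The number $N$ is not divisible by $5$, $11$, $8$ or $81$. So by \eqref{eq:c4}, it divides $108\cdot31$ or $108\cdot 13\cdot 37$. The possibilities with $c_4\ne0$ are as follows.
\begin{center}
\begin{tabular}{|c||l|}\hline
part of $N$ prime to $6$ & $a$\\ \hline
$1$ & $3,\ 6,\ 12$\\ \hline
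$13$ & $-18,\ -15,\ -2,\ 8,\ 21,\ 24$\\ \hline
$37$ & $-60,\ -8,\ 14,\ 66$\\ \hline
$31$ & $-30,\ 1,\ 5,\ 36$\\ \hline
\end{tabular}
\end{center}
In the first row, $c_4$ has no prime factor greater than $3$. In the next two, it is divisible by exactly one of $13$ and $37$. In the last row, one of $5,7,11$ divides $c_4$ exactly once. None of these is compatible with \eqref{eq:c4}.

\underline{$m_2=2$} Here $c_4=b^2+192\beta$, which is not divisible by $5$ or $9$. So $k=l=0$. If $j\ge3$, then $b=8b'$ with $b'^2\pm3\equiv0\pmod 8$, which is impossible. For $j\le2$, the solutions of \eqref{eq:c4} are
$$(\gamma,b,\beta,w)=(33,\pm15,-1,1),\quad(481,\pm17,1,1),\quad(496,\pm88,1,2),$$
where we have taken $w>0$. They give $t_2=\pm12015$, $\pm4879$ and $\pm9856$ respectively. The nonzero values of $t_1-t_2$ are therefore
$$270\cdot89,\qquad 238\cdot41,\qquad 216\cdot47,\qquad 8\cdot3733 .$$
Each has a prime factor greater than $5$, which contradicts lemma \ref{lemma:units}.
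\end{proof}

\subsection{The possible types}

It remains to bound the number of multiple fibres.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective surface over $\Z$ such that $X_\C$ has Kodaira dimension one. Then the multiple fibres of its elliptic fibration are defined over $\Q$, and their multiplicities form one of the lists
$$(2,3),\ (3,3),\ (2,2,2),\ (2,2,3),\ (2,3,3),\ (2,2,2,3),\ (2,2,3,3).$$
\end{thm}

\begin{proof}
We can assume that $K$ is nef by lemma \ref{lemma:minimal}. In view of propositions \ref{prop:rational} and \ref{prop:23}, it is enough to show that $r\le4$, that there are at most three double fibres, and that there are at most two triple fibres.

At $p=3$, the curves $D_i$ lie over distinct points of $\PP^1(\F_3)$ by lemma \ref{lemma:disjoint}. So $r\le4$. Now take $p=2$. If $m_i=m_j$ and $D_i=D_j$, then $\spe_2(F_i-F_j)=0$, and so $i=j$ by proposition \ref{prop:rational}. Hence there are at most three fibres of any given multiplicity.

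Suppose that $F_1,F_2,F_3$ are triple. Then $D_1,D_2,D_3$ lie over the three points of $\PP^1(\F_2)$, so together they contain all of $X(\F_2)$. The class $F_1-F_2$ defines an \'etale $\mu_3$-torsor over $X\otimes\Z_2$. This is geometrically connected over $F_1$, and therefore over $D_1$. So $\Pic^0(D_1)$ has a point of order $3$ over $\F_2$. This leaves two possibilities. Either $D_1$ is smooth with $3$ rational points, or it is a cycle of rational curves whose orientation is reversed by Frobenius. In the second case, Frobenius preserves each component because it acts trivially on $NS(X_2)\otimes\Q$. So there are at most two components, and at most $6$ rational points. The same holds for $D_2$ and $D_3$. Thus $\#X(\F_2)\le18$, whereas \eqref{eq:count} gives $25$.
\end{proof}

An elliptic surface of this kind is simply connected only if it has two multiple fibres with coprime multiplicities \cite{friedman}. So we obtain:

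\begin{cor}
A Dolgachev surface of type other than $(2,3)$ is not the complex fibre of a smooth projective scheme over $\Z$.
\end{cor}

\begin{cor}\label{cor:bounded}
The minimal complex surfaces of nonnegative Kodaira dimension which have smooth projective models over $\Z$ fall into finitely many deformation types.
\end{cor}

\begin{proof}
There are none of Kodaira dimension zero, by theorem \ref{thm:AF} and \cite{schroer}. Those of general type have $\chi(\OO)=1$ and $K^2\le9$, so they form a bounded family. A minimal elliptic surface over $\PP^1$ with $\chi(\OO)=1$ is determined up to deformation by its multiplicities \cite[I 7.6]{friedman}, and the theorem applies.
\end{proof}

The method of proposition \ref{prop:23} does not reach the seven remaining types. The curves \eqref{eq:two} and \eqref{eq:three} form infinite families containing members of positive rank, so $J$ is no longer determined. Even when $J$ has a fibre of type $II^*$, the numerical conditions can fail at just one prime. For example, $a=7$ and $(b,\beta)=(61,1)$ both give $c_4=3913$, and the values of $c_6$ differ by $864\cdot307$. Nevertheless, we expect the following.

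\begin{conj}
There is no smooth projective surface of Kodaira dimension one over $\Z$.
\end{conj}

\end{document}
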